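# Manipulability of committee selection rules with arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gibbard–Satterthwaite theorem is known to extend to ranked-ballot committee elections in which every committee can win, and to two-seat elections in which some cannot. We extend it to any number of seats and any family of possible committees. Our only assumption is that no voter can lie so as to obtain a committee that is better member for member. The range of a rule factors uniquely into independent components. We prove that every component with at least three possible outcomes has a dictator, and that every component with two is decided by a vote. This yields complete characterisations of the strategy-proof rules under matroid constraints, and under arbitrary constraints when preferences are lexicographic or, more generally, additive without ties.

## 1. Introduction

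> *All Gaul is divided into three parts.*
>
> — Caesar, *The Gallic War*, Book I.

Gibbard (1973) and Satterthwaite (1975) showed that a strategy-proof election with one winner and at least three possible outcomes has a dictator. Duggan and Schwartz (2000) allowed several winners, but required that each alternative can win alone, so their theorem says nothing about filling $k\ge2$ seats. For that problem there are dictatorship theorems of Özyurt and Sanver (2008) and of Reffgen (2011), who allows preferences over committees to be incomplete. These concern rules that can elect every committee of the given size.

Real committees are subject to quotas, reserved seats and incompatibilities between candidates, and such constraints change the answer. If each seat is contested by its own pair of candidates, then majority voting on each seat is strategy-proof. The question is whether any other kind of constraint permits an escape from dictatorship.

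Ianovski and Wilson (2016) answered this for $k=2$. They showed that a rule that neither an optimist nor a pessimist can manipulate, and under which every candidate can win, is either a union of two single-winner rules or has a dictator. They expected a similar result for larger $k$, and named the structure of the range as the main obstacle. They also doubted that comparing only the best and worst members remains a good model for larger committees.

A separate literature allows arbitrary constraints but demands much more of the rule. Barberà, Massó and Neme (2005) let voters report any additive preference over sets of objects. They show that a strategy-proof rule splits into independent parts, each dictatorial or two-valued. Svensson and Torstensson (2008) and Reffgen and Svensson (2012) prove related decompositions for multiple public goods. The form of our conclusion comes from these papers. To apply them to a ranked-ballot rule, however, one must assume that sincerity is optimal for *every* additive utility function consistent with the ballot. They do not cover a rule that is strategy-proof for, say, Borda utilities alone, and still less one that only avoids the manipulations on which all such utility functions agree.

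### 1.1. Our contribution

We count a lie as a manipulation only if the members of the new committee can be paired with those of the old so that each is at least as good as its partner, and one is better. A rule with no such manipulation is *weakly strategy-proof*. This is necessary for strategy-proofness in any model where replacing a member by a better candidate improves a committee. For $k=2$ it follows from the assumptions of Ianovski and Wilson.

Our main result (Theorem 6.2) applies to every weakly strategy-proof rule, with no assumption on the committee size or the range. The candidates are partitioned into components whose seats can be filled independently. On a component with at least three outcomes, one fixed voter always obtains an outcome that no feasible outcome dominates on her ballot. A component with two outcomes is governed by a family of winning coalitions.

In particular, a family of committees admits an anonymous, weakly strategy-proof rule exactly when it amounts to a list of independent two-way choices (Corollary 6.6). We also characterise the strategy-proof rules on every tie-free additive domain that represents each ranking at least once (Corollary 6.4), and the weakly strategy-proof rules whose range is a matroid (Corollary 6.5).

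The difficulty is that a ballot leaves many pairs of committees incomparable, so the usual monotonicity lemmata are unavailable. We replace them with an induction on the distance between committees. We borrow two standard devices: option sets (Barberà and Peleg, 1990), and merging voters so as to reduce to two (see Aswal, Chatterji and Sen, 2003). The proof of the main theorem uses no earlier result.

## 2. Preliminaries

**Definition 2.1.** Let $N=\{1,\dots,n\}$ be the voters and $A$ a finite set of alternatives. A *committee* is a $k$-element subset of $A$, and a *ballot* is a linear order on $A$. A *committee selection rule* $F$ assigns a committee to each profile $P=(P_1,\dots,P_n)$ of ballots. Its range is denoted $R$.

We identify sets with their indicator vectors, so that expressions such as $X+Y-V$ make sense.

**Definition 2.2.** Let $X\ne Y$ be sets of equal size. Under a ballot $P$, $X$ *dominates* $Y$, written $X\succ_PY$, if $|X\cap T|\ge|Y\cap T|$ for every initial segment $T$ of $P$. A rule is *weakly strategy-proof* if there are no $P$, $i$ and $P_i'$ with $F(P_i'P_{-i})\succ_{P_i}F(P)$.

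This is the member-for-member comparison described above, and the terminology follows Bogomolnaia and Moulin (2001). Dominance is a strict partial order, and whether $X\succ_PY$ depends only on $X-Y$.

**Definition 2.3.** A set $C\subseteq A$ *splits* $R$ if $(X\cap C)\cup(Y\setminus C)\in R$ for all $X,Y\in R$. The minimal nonempty sets that split $R$ are its *components*. The sets $X\cap C$ with $X\in R$ are the *traces* on $C$. We call $R$ *irreducible* if $A$ is its only component.

The sets that split $R$ are closed under complement and intersection. Hence the components partition $A$, and the members of $R$ are obtained by choosing one trace freely on each component. All traces on a component have the same size.

**Example 2.4.** The family $\{ac,ad,bc,bd\}$ has components $\{a,b\}$ and $\{c,d\}$. If $b$ and $d$ refuse to serve together, the remaining three committees form an irreducible family.

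The *distance* between committees is $d(X,Y)=\frac12|X\triangle Y|=k-|X\cap Y|$. The *box* $[X,Y]$ consists of the committees $Z$ with $X\cap Y\subseteq Z\subseteq X\cup Y$, or equivalently with $d(X,Z)+d(Z,Y)=d(X,Y)$. The following are immediate.

- **(D1)** $d(Z,Y)<d(X,Y)$ if and only if more than half of $X\triangle Z$ lies in $X\triangle Y$.
- **(D2)** $d(Z,W)$ is an affine function of $Z$. If $U+U'=X+Y$, then $U,U'\in[X,Y]$ and $d(U,W)+d(U',W)=d(X,W)+d(Y,W)$ for all $W$.
- **(D3)** If $U,U'\in[X,Y]$ and $U+U'\ne X+Y$, then $d(U,U')<d(X,Y)$.

**Definition 2.5.** A *cube* from $X$ to $Y$ in a family $O$ of committees is a decomposition $Y-X=z_1+\dots+z_r$ into nonzero vectors with disjoint supports, such that $X+\sum_{l\in J}z_l\in O$ for every $J\subseteq\{1,\dots,r\}$. These committees are its *vertices*, and the $z_l$ are its *directions*. We allow $r=0$.

## 3. Dominance and distance

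In this section we construct the ballots used in the proof.

An *$X$-ballot* ranks the members of $X$ first. Under it, $X$ dominates every other committee. An *$XY$-ballot* ranks $X\cap Y$ first, then $X\triangle Y$ in any order, then the rest. This notion is symmetric in $X$ and $Y$. We write $P^{XY}$ for a fixed $XY$-ballot that is also an $X$-ballot.

**Lemma 3.1.** *Under an $XY$-ballot, $X$ dominates every $Z\ne X$ with $d(Z,Y)\ge d(X,Y)$.*

*Proof.* Let $T$ be an initial segment. If $T\subseteq X$ or $T\supseteq X$, then $|X\cap T|$ is as large as possible. Otherwise $T$ is obtained from $Y$ by adding members of $X$ and deleting non-members of $X$. Neither operation lowers $|X\cap T|-|Z\cap T|$, which is nonnegative at $T=Y$. ∎

Suppose $V$ is closer to $X$ than $Y$ is. We shall need a ballot on which $X$ is best and yet $Y$ dominates $V$. Only certain committees near $X$ can stand in the way.

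**Definition 3.2.** Let $X,V,Y$ be committees whose *margin* $\gamma=d(X,Y)-d(X,V)$ is positive. Put
$$\Pi=(X\triangle Y)\cap(V\triangle Y).$$
A *threat* to $(X,V,Y)$ is a committee $Z$ such that $d(X,Z)\le\gamma$ and more than half of $X\triangle Z$ lies in $\Pi$.

A set $\mathcal Z$ of threats is *avoidable* if all its members are at distance exactly $\gamma$ from $X$, none equals $X+Y-V$, and at least one of the following holds:

- (a) some element of $\Pi$ lies in none of the sets $X\triangle Z$ with $Z\in\mathcal Z$;
- (b) distinct members of $\mathcal Z$ are at distance greater than $\gamma$.

The empty set is avoidable. By (D1), a threat is closer to $Y$ than $X$ is. Also, any cube from $X$ to a threat has a direction $z$ for which $X+z$ is a threat.

**Lemma 3.3.** *Let $\mathcal Z$ be an avoidable set of threats to $(X,V,Y)$. There is an $XY$-ballot under which $Y$ dominates $V$, and $X$ dominates both the members of $\mathcal Z$ and all non-threats other than $X$.*

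*Proof.* We have
$$|\Pi\cap X|=\gamma+|(X\cap Y)\setminus V|,\qquad|\Pi\setminus X|=\gamma+|V\setminus(X\cup Y)|.$$
So we may pick $E^-=\{e_1,\dots,e_\gamma\}\subseteq\Pi\cap X$ and $E^+=\{f_1,\dots,f_\gamma\}\subseteq\Pi\setminus X$. Consider the $XY$-ballot with the five blocks
$$X\cap Y;\qquad X\setminus(Y\cup E^-);\qquad f_1,e_1,\dots,f_\gamma,e_\gamma;\qquad Y\setminus(X\cup E^+);\qquad\text{the rest}.$$
From the end of the second block to the end of the third, the initial segments are $T=X\triangle H$ with $H\subseteq E^-\cup E^+$. Here either $|H|=\gamma$, or $H$ is one of the $(\gamma+1)$-element sets
$$H_t=\{f_1,\dots,f_t,e_t,\dots,e_\gamma\}.$$

For these segments $|Y\cap T|-|V\cap T|=|H|-\gamma\ge0$. This difference is zero at both ends of the ballot and at both ends of the third block. It cannot fall in the first or fourth block, and cannot rise in the second or fifth. So it is never negative, and $Y$ dominates $V$.

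All other initial segments are subsets or supersets of $X$. Thus if $X$ fails to dominate $Z\ne X$, some $H$ as above satisfies
$$0<|Z\cap T|-|X\cap T|=|H\cap(X\triangle Z)|-d(X,Z).$$
Then $Z$ is a threat, and if $d(X,Z)=\gamma$ then $X\triangle Z$ contains some $H_t$. Call the sets $X\triangle Z$ with $Z\in\mathcal Z$ *forbidden*. It remains to arrange that no forbidden set contains an $H_t$.

In case (a), use the given element as $f_1$ or $e_\gamma$. Both belong to every $H_t$.

In case (b), the forbidden sets have size $2\gamma$, and any two share fewer than $\gamma$ elements. We can choose $E^-\cup E^+$ not to be forbidden. Indeed, if there is only one choice then it is $\Pi=V\triangle Y$, and $X+Y-V\notin\mathcal Z$. Otherwise there are two choices differing in one element, and they cannot both be forbidden.

At most one forbidden set contains $E^+$. If there is one, choose $e_\gamma\in E^-$ outside it. Number the rest of $E^-$ arbitrarily, and number $E^+$ one element at a time, as follows. At step $t$, the $\gamma$-element set $\{f_1,\dots,f_{t-1},e_t,\dots,e_\gamma\}$ lies in at most one forbidden set. Such a set contains $e_\gamma$, so it does not contain $E^+$, and we choose $f_t\in E^+$ outside it. If there is no such set, any unused element will do. ∎

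## 4. Elections with two voters

### 4.1. Option sets

Let $G$ be a rule for two voters, with range $R$. Throughout Sections 4 and 5, $\{i,j\}=\{1,2\}$. The *option set* $O_i(Q)$ consists of the outcomes voter $i$ can obtain when voter $j$ casts $Q$.

Later each of the two voters will stand for a coalition. For that reason we assume slightly less than weak strategy-proofness.

**Definition 4.1.** The rule $G$ is *admissible* if the following holds. Suppose voter $i$ casts $P$, voter $j$ casts $Q$, the outcome is $V$, and $W\in O_i(Q)$. Then there is a cube from $V$ to $W$ in $O_i(Q)$ with no direction $z$ such that $V+z\succ_PV$, or equivalently $W\succ_PW-z$.

A weakly strategy-proof rule is admissible, using cubes with at most one direction. From now on $G$ is admissible.

**Lemma 4.2.** *Suppose a voter casts $P$, the outcome is $V$, and $W$ is one of her options.*

1. *If $W$ dominates all her other options, then $V=W$.*
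2. *If $P$ is a $WX$-ballot, then $V=W$ or $d(V,X)<d(W,X)$.*
3. *If $W\succ_PV$, then the cube in Definition 4.1 has at least two directions. In particular, $R\cap[V,W]\ne\{V,W\}$.*

*Proof.* For each direction $z$ of the cube, $W-z$ is an option other than $W$ that $W$ does not dominate. This gives (1) and (3). In (2), Lemma 3.1 gives $d(W-z,X)<d(W,X)$ for each $z$, and we add these differences using (D2). ∎

Call $X\in R$ the *favourite* of a ballot if it dominates every other member of $R$. If $Q$ has favourite $X$, then $X\in O_i(Q)$. To see this, start from a profile electing $X$, let voter $j$ change to $Q$, and apply Lemma 4.2(1).

**Definition 4.3.** For $X,Y\in R$, write

- $X\to_iY$ if $Y\in O_i(Q)$ for some ballot $Q$ with favourite $X$;
- $X\Rightarrow_iY$ if every option set of voter $i$ that contains $X$ also contains $Y$.

The relation $\Rightarrow_i$ is reflexive and transitive, and it implies $\to_i$.

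**Lemma 4.4.**

1. *If $X\to_iY$ and $Y\to_jX$, then $X=Y$.*
2. *If $X\Rightarrow_iV\to_jY$ and $V\ne Y$, then $d(X,V)<d(X,Y)$.*

*Proof.* For (1), let the voters cast the two witnessing ballots. Each has her favourite as an option, so the outcome is both $X$ and $Y$.

For (2), let voter $i$ cast a ballot $Q$ with favourite $V$ and $Y\in O_j(Q)$, and let voter $j$ cast $P^{XY}$. Voter $i$ has the option $X$, hence also $V$, so the outcome is $V$. Apply Lemma 4.2(2) to voter $j$ and her option $Y$. ∎

Call $V\in R$ a *sink* of the ordered pair $(X,Y)$ if $X\Rightarrow_2V$ and $Y\Rightarrow_1V$.

**Lemma 4.5.** *Let $V,V'$ be sinks of $(X,Y)$. There is a $U$ with $X\to_2U$ and $Y\to_1U$ such that*

- *$U=V$ or $d(U,X)<d(V,X)$, and*
- *$U=V'$ or $d(U,Y)<d(V',Y)$.*

*Consequently $(X,Y)$ has at most one sink in $[X,Y]$.*

*Proof.* Take $U=G(P^{XV},P^{YV'})$. Voter 1 has the option $V$ and voter 2 the option $V'$, so Lemma 4.2(2) applies to both.

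If $V,V'\in[X,Y]$, name them so that $d(V,X)\le d(V',X)$. Then $d(V,X)+d(V',Y)\le d(X,Y)$. By the triangle inequality neither strict inequality can hold, so $V=U=V'$. ∎

**Lemma 4.6.** *Suppose $X\Rightarrow_iV\to_jY$ and $V\ne Y$. The set $\mathcal T$ of threats $Z\in R$ to $(X,V,Y)$ with $X\to_jZ$ is not avoidable. In particular, it is nonempty.*

*Proof.* We use induction on the margin $\gamma$, which is positive by Lemma 4.4(2). Suppose $\mathcal T$ is avoidable, and let voter $j$ cast the ballot $P$ of Lemma 3.3. If voter $i$ casts an $X$-ballot, then $X$ dominates all other options of voter $j$, so $X$ is elected. Hence $X\in O_i(P)$, and so $V\in O_i(P)$.

Now let voter $i$ cast a ballot $Q$ with favourite $V$ and $Y\in O_j(Q)$. The outcome is $V$, although $Y\succ_PV$. So there is a cube from $V$ to $Y$ in $O_j(Q)$ with directions $z_1,\dots,z_r$, where $r\ge2$.

The margins of the triples $(X,V,V+z_l)$ are positive by Lemma 4.4(2), and they sum to $\gamma$ by (D2). By induction there is a threat $Z$ to $(X,V,V+z_1)$ with $X\to_jZ$. Then $Z\in\mathcal T$ and $d(X,Z)<\gamma$, a contradiction. ∎

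### 4.2. Links and frames

**Definition 4.7.** A pair of distinct committees $X,Y\in R$ is

- an *$i$-link* if $X\Rightarrow_iY$ and $Y\Rightarrow_iX$;
- a *switch from $X$ to $Y$* if $X\Rightarrow_1Y$, $X\Rightarrow_2Y$ and $R\cap[X,Y]=\{X,Y\}$.

A *link* $XY$ is a pair of one of four *types*: a 1-link, a 2-link, a switch from $X$ to $Y$, or a switch from $Y$ to $X$.

Informally, an $i$-link is a choice that belongs to voter $i$, and a switch is a change that either voter can impose. By Lemma 4.4(1) the four types are mutually exclusive, and a link satisfies exactly one of $X\Rightarrow_iY$ and $Y\Rightarrow_jX$. In particular, an $i$-link never satisfies $X\Rightarrow_jY$.

**Definition 4.8.** A triple $(X,V,Y)$ with $X\ne Y$ is a *corner* if $XV$ and $VY$ are links, and they are neither both 1-links nor both 2-links. It *closes* if $V'=X+Y-V$ belongs to $R$, and $XV'$ and $V'Y$ are links of the same types as $VY$ and $XV$ respectively. It is *directed* if $X\Rightarrow_iV\Rightarrow_jY$ for some choice of $i$.

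If $XV$ is an $i$-link in a corner, then $V\Rightarrow_jY$ or $Y\Rightarrow_jV$, so the corner or its reverse is directed. Hence, if neither a corner nor its reverse is directed, it consists of two switches that both point to $V$ or both point away from $V$.

**Definition 4.9.** A *frame* of $(X,Y)$ is a cube from $X$ to $Y$ in $R$ in which all edges are links, parallel edges have the same type, at most one direction consists of 1-links, and at most one consists of 2-links.

A frame gives each $a\in X\triangle Y$ a *label*. The label is $i$ if the direction containing $a$ consists of $i$-links. It is *in* or *out* if that direction consists of switches that add or remove $a$, respectively.

Let $X*Y$ be the vertex of the frame that agrees with $X$ on label 1, agrees with $Y$ on label 2, contains the alternatives labelled *in*, and omits those labelled *out*. It is a sink of $(X,Y)$ lying in $[X,Y]$, so by Lemma 4.5 it does not depend on the frame. Since $X*Y$ and $Y*X$ determine the labels, the labels do not depend on the frame either.

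Three committees, each two of which have a frame, are *consistent* if every alternative on which they do not all agree receives the same label from the two pairs that differ on it.

**Fact 4.10.** *Let $U$ be a vertex of a frame of $(X,Y)$. If $\{X,U,W\}$ and $\{U,Y,W\}$ are consistent, then so is $\{X,Y,W\}$.*

*Proof.* The pairs $XU$ and $UY$ inherit their labels from $XY$. If $W$ differs from both $X$ and $Y$ on $a$, then $XW$, $UW$ and $YW$ give $a$ the same label. Otherwise suppose, by symmetry, that $Y$ differs from both $X$ and $W$ on $a$. If $U$ agrees with $X$ on $a$, then $XY$, $UY$ and $WY$ give the same label. If not, then $XY$, $XU$, $WU$ and $WY$ do. ∎

## 5. The range of a two-voter election

The following proposition is the core of the paper.

**Proposition 5.1.** *Every pair in $R$ has a frame, every triple in $R$ is consistent, and every corner closes.*

The proof occupies this section. Fix $D\ge1$, and call a pair *short* if its distance is less than $D$ and *long* if its distance is exactly $D$. **We assume the proposition for all pairs, triples and corners in which every distance is less than $D$**, and prove it when every distance is at most $D$. For $D=1$ the assumption is trivial.

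For a long pair $XY$, put
$$\Lambda=\{Z\in R: XZ\text{ and }ZY\text{ are short}\},\qquad\sigma(Z)=d(X,Z)+d(Z,Y).$$
Every member of $R\cap[X,Y]$ other than $X$ and $Y$ lies in $\Lambda$. Each $Z\in\Lambda$ *induces* labels on $X\triangle Y$: an alternative takes its label from whichever of $XZ$ and $ZY$ differs on it.

### 5.1. Auxiliary results

**Lemma 5.2.**

1. *Let $UV$ and $VW$ be short links, with $U\ne W$ and $UW$ short. If $U\triangle V$ meets $V\triangle W$, then both are $l$-links for the same $l$.*
2. *If $XY$ is short and $X\to_iY$, then $X\Rightarrow_iU$ for every vertex $U$ of a frame of $(X,Y)$, including $Y$.*
3. *If $XY$ is long, $Z,Z'\in\Lambda$ and $ZZ'$ is short, then $Z$ and $Z'$ induce the same labels.*
4. *If $XY$ is long, then $G(P^{XY},P^{YX})$ is $X$, $Y$, or a sink of $(X,Y)$ lying in $\Lambda$.*

*Proof.* (1) Otherwise $(U,V,W)$ is a corner, and so closes. But $U+W-V$ is not a 0–1 vector.

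(2) By symmetry take $i=2$. It suffices to show that $V=X*Y$ equals $Y$. Let voter 1 cast a ballot $P$ with favourite $X$ and $Y\in O_2(P)$, and let voter 2 cast a $Y$-ballot. The outcome is $Y$, and voter 1 has the option $V$.

If $V\ne Y$, admissibility gives a cube from $Y$ to $V$ with a direction $z$ such that $Y+z\not\succ_PY$. Put $U=V-z\in R\cap[V,Y]$. Consistency of $\{X,U,Y\}$ gives $X*U=V$. So the opposite vertex $X+U-V=X-z$ of a frame of $(X,U)$ belongs to $R$. Then $X\succ_PX-z$, that is, $Y+z\succ_PY$, a contradiction.

(3) This follows from the consistency of $\{X,Z,Z'\}$ and $\{Y,Z,Z'\}$.

(4) Voter 1 has the option $Y$ and voter 2 the option $X$. By Lemma 4.2(2), any other outcome lies in $\Lambda$. It is then a sink by (2). ∎

**Lemma 5.3.** *Let $XY$ be long and $X\to_iY$. If $V\in\Lambda$ and $XV$, $VY$ are links, then $X\Rightarrow_iV$.*

*Proof.* Otherwise $V\Rightarrow_jX\to_iY$. Lemma 4.6 gives a threat $Z$ to $(V,X,Y)$ with $V\to_iZ$. Passing to one direction of a frame of $(V,Z)$ and using Lemma 5.2(2), we may assume that $VZ$ is a link and $V\Rightarrow_iZ$.

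Both $d(V,Z)$ and $d(Z,Y)$ are less than $d(V,Y)$, and $V\triangle Z$ meets $V\triangle Y$. By Lemma 5.2(1), $VZ$ and $VY$ are $l$-links, and necessarily $l=i$. Now $X\to_iY\Rightarrow_iV$ gives $X\to_iV$. This contradicts $V\Rightarrow_jX$, by Lemma 4.4(1). ∎

### 5.2. Closing corners

Call a corner $(X,V,Y)$ *critical* if $XY$ is long and $V\in\Lambda$. We first show that if the fourth vertex of such a corner exists, then the new sides have the right types.

**Lemma 5.4.** *A critical corner $(X,V,Y)$ closes if $V'=X+Y-V$ belongs to $R$.*

*Proof.* Both $V$ and $V'$ lie in $[X,Y]$. Suppose first that this box contains a fifth member of $R$. By (D3) that member forms a short pair with each of $V$ and $V'$, so $V$ and $V'$ induce the same labels. Thus $XV'$ carries the same labels as $VY$.

If $VY$ is an $i$-link, it follows that $XV'$ is too. If $VY$ is a switch, let $z$ be a direction of a frame of $(X,V')$. If $X+z\ne V'$, then the corner $(X+z,X,V)$ closes, by (D3) and the induction hypothesis. This puts a third member $V+z$ of $R$ in $[V,Y]$, which is impossible. So $XV'$ is a link, and its labels give it the type of $VY$. The same argument applies to $V'Y$.

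Now suppose the box contains no fifth member. Then all four sides of the parallelogram are links. Orient them from $X$ towards $Y$. Give a side from $W$ to $W'$ colour 2 if $W\Rightarrow_2W'$, and colour 1 if $W'\Rightarrow_1W$. The type of a link is determined by its colours in the two orientations. Since $X$ and $Y$ can be exchanged, it suffices to show that opposite sides have equal colours. Let $U=G(P^{XY},P^{YX})$.

If $U=Y$, then $X\to_2Y$, so $XV$ and $XV'$ have colour 2 by Lemma 5.3. Both $V$ and $V'$ dominate $Y$ under $P^{XY}$, so by Lemma 4.2(3) neither is an option of voter 1. Hence $VY$ and $V'Y$ also have colour 2. If $U=X$, all four sides have colour 1, by symmetry.

Otherwise $U$ is a sink in $\Lambda$. By (D2) one of $UV$ and $UV'$ is short, say $UV$. Then $U$ and $V$ induce the same labels, and therefore the same colours, on the elements of $X\triangle Y$. As $X*U=U=U*Y$, the colour induced by $U$ is 2 where $U$ differs from $X$, and 1 where it differs from $Y$. Both colours occur, by (D1).

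The colours induced by $V$ are constant on $X\triangle V$ and on $V\triangle Y$. So $U$ agrees with $V$ or with $V'$ throughout $X\triangle Y$, and the latter would give $d(U,V)\ge D$. Thus the path $X,V,Y$ has colours $(2,1)$, and $V$ is the unique sink in $[X,Y]$. Colours $(2,2)$, $(1,1)$ or $(2,1)$ on the path $X,V',Y$ would make $Y$, $X$ or $V'$ a sink. So that path has colours $(1,2)$, as required. ∎

**Lemma 5.5.** *Let $(X,V,Y)$ be a critical corner that does not close, with margin $\gamma$. Let $Z$ be a threat to it such that $(Z,X,V)$ is a corner. Then $d(X,Z)=\gamma$, $X\in[Z,V]$, and $(Z,X,V)$ is a critical corner that does not close.*

*Proof.* Suppose $(Z,X,V)$ closes, with fourth vertex $W=V+Z-X$. By Lemma 5.4, $Z\ne X+Y-V$, so $W\ne Y$. More than half of $V\triangle W=X\triangle Z$ lies in $V\triangle Y$, so $d(W,Y)<d(V,Y)$. By Lemma 5.2(1), $WV$ and $VY$ are $l$-links for some $l$, and hence so is $WY$.

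The link $ZW$ has the type of $XV$, so it is not an $l$-link. Also $Z\neq Y$, and $ZY$ is short. Thus $(Z,W,Y)$ is a corner, and it closes by the induction hypothesis. Its fourth vertex is $Z+Y-W=X+Y-V$, contrary to Lemma 5.4.

So $(Z,X,V)$ does not close. Since $ZX$ and $XV$ are short,
$$D\le d(Z,V)\le d(Z,X)+d(X,V)\le\gamma+d(X,V)=D,$$
and the remaining claims follow. ∎

**Lemma 5.6.** *Every directed critical corner closes.*

*Proof.* Suppose $X\Rightarrow_iV\Rightarrow_jY$ is a counterexample, with margin $\gamma$. Let $\mathcal T$ be as in Lemma 4.6.

Take $Z\in\mathcal T$. A frame of $(X,Z)$ has a direction $z$ for which $X+z$ is a threat, and $X\Rightarrow_jX+z$ by Lemma 5.2(2). Since $X\Rightarrow_iV$, the triple $(X+z,X,V)$ is a corner. Lemma 5.5 gives $d(X,X+z)=\gamma$, so $X+z=Z$. Thus, for every $Z\in\mathcal T$, the pair $XZ$ is a link with $X\Rightarrow_jZ$, and the conclusions of Lemma 5.5 hold.

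Moreover $X+Y-V\notin R$. As $\mathcal T$ is not avoidable, both (a) and (b) of Definition 3.2 fail. Since (b) fails, two distinct $Z,Z'\in\mathcal T$ are at distance at most $\gamma<D$. Then $X\triangle Z$ meets $X\triangle Z'$, so $XZ$ is a $j$-link by Lemma 5.2(1).

Hence $Z\Rightarrow_jX\Rightarrow_iV$ is another counterexample. Its middle vertex lies in the box of its ends, and its sides have lengths $\gamma$ and $D-\gamma$, in that order. Repeating the construction gives one with these lengths in the opposite order. We may therefore assume from the outset that
$$V\in[X,Y],\qquad\gamma=d(V,Y)\le D/2.$$

Now $\Pi=V\triangle Y$ has $2\gamma$ elements, and each $X\triangle Z$ with $Z\in\mathcal T$ contains more than half of them. Any two of these sets meet, so any two members of $\mathcal T$ are at distance less than $2\gamma\le D$. By Lemma 5.2(1) all the links $XZ$ are $j$-links. By Lemma 5.2(3) all members of $\mathcal T$ induce the same labels. Since (a) fails, every element of $\Pi$ receives label $j$.

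Fix $Z\in\mathcal T$. In a frame of $(Z,Y)$, let $s$ be the sum of the directions whose label is not $j$, and put $U=Z+s$. Then $Y\Rightarrow_jU$. The support of $s$ misses $\Pi$, so it lies in
$$(X\triangle Z)\cup(X\triangle V).$$
This is a disjoint union of size $2D$, and it also contains $X\triangle U$.

If $d(X,U)=D$, then $s=V-X$. So $Z+V-X\in R$, and $(Z,X,V)$ closes by Lemma 5.4, a contradiction.

Thus $XU$ is short, and $\{X,Z,U\}$ is consistent. The support of $s$ therefore misses $X\triangle Z$, and is a proper subset of $X\triangle V$. In the pair $XU$, label $j$ occurs exactly on $X\triangle Z$. So $W=X+s$ is a vertex of a frame of $(X,U)$, and $U\Rightarrow_jW$. We now have
$$X\Rightarrow_iV\Rightarrow_jY\Rightarrow_jU\Rightarrow_jW,\qquad d(X,W)<d(X,V),$$
contrary to Lemma 4.4(2). ∎

### 5.3. Frames for long pairs

In this subsection $XY$ is a long pair. A *direct path* is a sequence of links from $X$ to $Y$ whose steps have disjoint supports. Such a path labels $X\triangle Y$ in the same way as a frame does.

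**Fact 5.7.** *Consider a direct path with $r\ge3$ steps. If it has at most one 1-link and at most one 2-link, its steps are the directions of a frame. Otherwise there is a direct path with $r-1$ steps and the same labels.*

*Proof.* The ends of two consecutive steps form a short pair. So if the two steps form a corner, it closes, and they can be interchanged without changing their types. In the first case the steps can thus be put in any order, which gives a frame. In the second, two $l$-links can be brought together and merged. ∎

**Lemma 5.8.** *If $(X,Y)$ has a sink in $\Lambda$, then it has a frame with at least two directions.*

*Proof.* Choose a sink $V\in\Lambda$ with $\sigma(V)$ least. No sink in $R$ is closer than $V$ to $X$, or closer than $V$ to $Y$. Otherwise Lemmas 4.5 and 5.2(2) would give a sink in $\Lambda$ with smaller $\sigma$. In particular, $V$ minimises $\sigma$ among all sinks.

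Suppose one of $XV$ and $VY$ is not a link, by symmetry the former. Write $X+V=V_1+V_2$, where $V_1,V_2$ are vertices of a frame of $(X,V)$ other than $X$ and $V$. Then $X\Rightarrow_2V_l$. Whenever $V_lY$ is short, $V_l*Y$ is a sink of $(X,Y)$ lying in $[V_l,Y]$, so
$$\sigma(V)\le\sigma(V_l*Y)\le\sigma(V_l).$$
By (D2) we have $\sigma(V_1)+\sigma(V_2)=D+\sigma(V)$, and we may assume $V_1Y$ is short. Hence $\sigma(V_2)\le D$. Then $V_2Y$ is short too, so $\sigma(V)\le D$ and $V\in[X,Y]$.

Frames of $(X,V)$ and $(V,Y)$ now give a direct path with at least three steps. The first frame has no 1-link and the second no 2-link, so Fact 5.7 gives the required frame.

Now suppose $XV$ and $VY$ are links. They form a critical corner, and it suffices to show that it closes. Assume it does not. By Lemma 5.6 it consists of two switches, which must point to $V$.

Let $Z\in R$ be any threat to $(X,V,Y)$, and choose a direction $z$ of a frame of $(X,Z)$ for which $X+z$ is a threat. As $XV$ is a switch, $(X+z,X,V)$ is a corner. By Lemma 5.5, $X+z=Z$, $d(X,Z)=\gamma$, and this corner is critical and does not close. By Lemma 5.6, $XZ$ is a switch. Lemma 5.2(1) now shows that distinct threats in $R$ are at distance greater than $\gamma$. Also $X+Y-V\notin R$. So the set of all threats in $R$ is avoidable.

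Lemma 3.3 gives an $XY$-ballot $P$ with favourite $X$ and $Y\succ_PV$. Let $U=G(P,P^{YV})$. Voter 1 has the option $Y$, so $U\ne V$ by Lemma 4.2(3). Voter 2 has the option $V$, so $d(U,Y)<d(V,Y)$ by Lemma 4.2(2).

If $U\ne Y$, then Lemma 4.2(2) also gives $d(U,X)<D$. By Lemma 5.2(2), $U$ is then a sink closer to $Y$ than $V$ is, which is impossible. Thus $U=Y$, and $X\to_2Y$. By symmetry $Y\to_1X$, contrary to Lemma 4.4(1). ∎

**Lemma 5.9.** *If $\Lambda\ne\emptyset$, then $(X,Y)$ has a frame, $XY$ is not a switch, and $\{X,V,Y\}$ is consistent for every $V\in\Lambda$.*

*Proof.* Suppose there is a frame with at least two directions. Then $XY$ is not a switch. Write $X+Y=U+U'$ for vertices $U,U'$ other than $X$ and $Y$. Given $V\in\Lambda$, one of $UV$ and $U'V$ is short by (D2), and Fact 4.10 gives consistency.

Now suppose there is no such frame. By Lemma 5.8 there is no sink in $\Lambda$. By Lemma 5.2(4) and symmetry, we may assume $X\to_2Y$. We claim:

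$(\ast)$ *If $V\in\Lambda$ and $XV$, $VY$ are links, then both are 2-links.*

Indeed, $X\Rightarrow_2V$ by Lemma 5.3, and $V\Rightarrow_2Y$ because $V$ is not a sink. If either link were a switch, $(X,V,Y)$ would be a directed critical corner. It would close, giving a frame with two directions.

We show by induction on $\sigma(V)$, for $V\in\Lambda$, that $XY$ is a 2-link and $\{X,V,Y\}$ is consistent.

If $V\in[X,Y]$, frames of $(X,V)$ and $(V,Y)$ give a direct path. Fact 5.7 shortens it to two steps without changing its labels, and $(\ast)$ gives both claims.

Let $V\notin[X,Y]$. If $XV$ and $VY$ are links, use $(\ast)$. Otherwise suppose $XV$ is not a link, the other case being the same. Write $X+V=V_1+V_2$ as in Lemma 5.8, with $V_1\in\Lambda$. Since $\sigma(V_1)+\sigma(V_2)=D+\sigma(V)$, either $\sigma(V_1)<\sigma(V)$ or $V_2\in[X,Y]$. In either case some $V_l\in\Lambda$ has $\sigma(V_l)<\sigma(V)$. By induction $XY$ is a 2-link and $\{X,V_l,Y\}$ is consistent. So is $\{V_l,V,Y\}$, whose pairs are all short, and Fact 4.10 finishes the proof. ∎

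**Lemma 5.10.** *If $\Lambda=\emptyset$, then $XY$ is a link.*

*Proof.* Here $R\cap[X,Y]=\{X,Y\}$. By Lemma 5.2(4), $X\to_2Y$ or $Y\to_1X$. Likewise $Y\to_2X$ or $X\to_1Y$. If $\to$ can be replaced by $\Rightarrow$, the four combinations are the four types of link. By symmetry it is enough to prove that $X\to_iY$ implies $X\Rightarrow_iY$.

Assume $X\to_iY$, and consider threats to $(X,X,Y)$, for which $\gamma=D$ and $\Pi=X\triangle Y$. Since $\Lambda$ is empty, every threat in $R$ is at distance exactly $D$ from $X$. Let $Q$ be any ballot supplied by Lemma 3.3 for this triple. Under $Q$, $Y$ dominates $X$ and hence all non-threats. It dominates the other threats in $R$ by Lemma 3.1. So $Y$ is the favourite of $Q$.

We claim that if voter $i$ casts such a $Q$ and has the option $X$, then the outcome $W$ is a threat not dominated by $X$. First, $W\ne X$, since otherwise $Y\to_jX$. By admissibility there is a cube from $X$ to $W$ in $R$ such that $X$ does not dominate $X+z$ for any direction $z$. Each $X+z$ is thus a threat at distance $D$ from $X$, so each $z$ covers more than half of $X\triangle Y$. There is therefore only one direction, which proves the claim.

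Suppose some $O_i(P)$ contains $X$ but not $Y$. Take $Q_1$ from Lemma 3.3 with $\mathcal Z=\emptyset$, and let $W$ be the outcome when voter $i$ casts $Q_1$ against $P$. Then $W$ is a threat and $W\ne Y$. As $Y\to_jW$ and $YW$ is short, $Y\Rightarrow_jW$.

The set $\{W\}$ is avoidable. Let $Q_2$ be the corresponding ballot, and let $W'$ be the outcome when voter $i$ casts $Q_2$ against $P^{XW}$. By the claim, $W'\ne W$ and $d(W',X)=D=d(W,X)$. But voter $j$ has the option $W$, contrary to Lemma 4.2(2). ∎

### 5.4. Completing the induction

*Proof of Proposition 5.1.* By Lemmas 5.9 and 5.10, every long pair has a frame.

*Consistency.* Suppose some triple with all distances at most $D$ is inconsistent. Choose one with the fewest long sides and, subject to that, the least perimeter. Its members are distinct, and by Lemma 5.9 it has at least two long sides.

Suppose a side $XY$ is not a link, and let $W$ be the third member. By (D2), a frame of $(X,Y)$ has a vertex $U\ne X,Y$ with
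$$d(U,W)\le\tfrac12\big(d(X,W)+d(Y,W)\big).$$
If $XY$ is long, then $\{X,U,W\}$ and $\{U,Y,W\}$ have fewer long sides than our triple. If $XY$ is short, they have no more long sides, and smaller perimeter. So both are consistent, contrary to Fact 4.10.

Thus all three sides are links. If two were $l$-links for the same $l$, the third would be too, and the triple would be consistent. So the sides form three corners. One of these is directed, in a suitable orientation: this was noted after Definition 4.8 if some side is an $l$-link, and among three switches two are head to tail.

Name the members so that $X\Rightarrow_iV\Rightarrow_jY$. By Lemma 4.4(2), $XV$ is short, so $XY$ is long. Lemma 4.6 gives a threat $Z$ with $X\to_jZ$, and $Z\in\Lambda$. By Lemma 5.9, $XY$ is an $l$-link for some $l$, and $\{X,Z,Y\}$ is consistent. Since $X\triangle Z$ meets $X\triangle Y$, the label $l$ occurs in $XZ$. Lemma 5.2(2) forces $l=j$. Now $V\Rightarrow_jY\Rightarrow_jX$ and $X\Rightarrow_iV$, contrary to Lemma 4.4(1).

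*Corners.* Let $(X,V,Y)$ be a corner with all distances at most $D$. Suppose $I=(X\triangle V)\cap(V\triangle Y)$ is nonempty. By consistency, the corner consists of two switches that both point to $V$ or both point away from it. Again by consistency, $V\triangle I$ is then $X*Y$ or the opposite vertex of a frame of $(X,Y)$. So it is a member of $R$, different from $V$, lying in both $[X,V]$ and $[V,Y]$. It must equal both $X$ and $Y$, which is impossible.

Hence $V\in[X,Y]$, and we may assume the corner is critical. If it or its reverse is directed, it closes by Lemma 5.6. Otherwise it consists of two switches as above, and by consistency $V$ is $X*Y$ or the opposite vertex. Then $X+Y-V\in R$, and the corner closes by Lemma 5.4. ∎

**Corollary 5.11.** *Let $G$ be admissible, and let $C$ be a component of its range with at least two traces. Exactly one of the following holds.*

1. *Some voter $i$ **owns** $C$: that is, $X\Rightarrow_iY$ whenever $X,Y\in R$ differ only on $C$.*
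2. *There are exactly two traces on $C$, and the pairs of distinct committees that differ only on $C$ are switches, all pointing to the same trace.*

*Proof.* If $a$ belongs to $X$ and $X'$ but not to $Y$ or $Y'$, then consistency gives it the same label in $XY$, $XY'$ and $X'Y'$. So each alternative that belongs to some but not all members of $R$ has a single label. Every other alternative is a component with one trace.

Frames show that the set of alternatives labelled $i$ splits $R$, and that distinct committees differing only on this set form an $i$-link. So the components inside this set satisfy (1).

An alternative labelled *in* or *out* lies in $S=X\triangle Y$ for some switch from $X$ to $Y$. Put $z=Y-X$ and take any $W\in R$. If $W$ differs from $X$ somewhere on $S$, a frame of $(X,W)$ has a direction $z'$ meeting $S$. Unless $z'=z$, the triple $(X+z',X,Y)$ is a corner that cannot close. So $z'=z$, and there is a switch from $W-z$ to $W$. If $W$ agrees with $X$ on $S$, the same argument applied to $(Y,W)$ gives a switch from $W$ to $W+z$. Hence $S$ is a component satisfying (2). ∎

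## 6. Elections with many voters

We return to a weakly strategy-proof rule $F$ for $n$ voters. Fixing some ballots leaves a weakly strategy-proof rule for the remaining voters, possibly with a smaller range. Since we assume nothing about the range, we can use induction on $n$.

**Fact 6.1.** *If $F(P)=X$, and some voters replace their ballots by $X$-ballots, the outcome is still $X$.*

*Proof.* Replace the ballots one at a time. If the outcome changed, the voter concerned could manipulate by returning to her old ballot. ∎

A *family of winning coalitions* is a family $\mathcal W$ of subsets of $N$ that is closed under supersets, contains $N$, and does not contain $\emptyset$.

**Theorem 6.2.** *Let $F$ be a weakly strategy-proof committee selection rule, and let $C$ be a component of its range.*

1. *If $C$ has at least three traces, it has a **dictator**: a voter $i$ such that, at every profile $P$, no trace on $C$ dominates $F(P)\cap C$ under $P_i$.*
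2. *If $C$ has exactly two traces $K$ and $L$, there is a family $\mathcal W$ of winning coalitions such that*
$$F(P)\cap C=\begin{cases}K&\text{whenever }\{i:K\succ_{P_i}L\}\in\mathcal W,\\ L&\text{whenever }\{i:L\not\succ_{P_i}K\}\notin\mathcal W.\end{cases}$$

*Proof.* For $n=1$ the outcome is undominated in $R$, hence on each component, and both claims follow. Let $n\ge2$, and assume the theorem for fewer voters.

For $\emptyset\ne S\subsetneq N$, let $G_S(P,Q)$ be the outcome when all members of $S$ cast $P$ and all other voters cast $Q$. By Fact 6.1, $G_S$ has range $R$. By the same fact, the option set of $S$ against $Q$ is the range $R'$ of the rule obtained by fixing the ballots outside $S$ at $Q$.

Apply the induction hypothesis to that rule. When all members of $S$ cast $P$, the outcome $V$ is undominated under $P$ on each component of $R'$. For any $W\in R'$, splitting $W-V$ along these components gives the cube required by Definition 4.1. The same holds for $N\setminus S$. So $G_S$ is admissible, and Corollary 5.11 applies to it, with $S$ and $N\setminus S$ as the two voters.

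*Part (1).* We first find a voter $i$ such that $\{i\}$ owns $C$ in $G_{\{i\}}$. If $n$ is not such a voter, then $N\setminus\{n\}$ owns $C$ in $G_{\{n\}}$. Fix $X\in R$, and fix the ballot of voter $n$ at an $X$-ballot $Q$. The range $R'$ of the resulting rule is closed under arbitrary changes of trace on $C$. Thus $C$ splits $R'$, and any subset of $C$ that splits $R'$ also splits $R$. So $C$ is a component of $R'$ with the same traces, and by induction it has a dictator $i<n$ in that rule.

Let $X'\in R$ differ from $X$, and only on $C$. If $i$ casts an $X'$-ballot and everyone else casts $Q$, the elected trace on $C$ is $X'\cap C$. If $N\setminus\{i\}$ owned $C$ in $G_{\{i\}}$, the outcome would instead be $X$. Hence $\{i\}$ owns $C$.

Now let $F(P)=Z$, and replace every ballot except $P_i$ by one fixed $Z$-ballot. The outcome is still $Z$, and voter $i$ can obtain every member of $R$ that differs from $Z$ only on $C$. None of these dominates $Z$ under $P_i$, so $i$ is a dictator on $C$.

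*Part (2).* Let $X,Y\in R$ agree outside $C$ and have traces $K,L$ respectively. Let $\mathcal W$ consist of $N$ and those nonempty proper $S$ for which $Y\Rightarrow_SX$ in $G_S$. By Corollary 5.11 this does not depend on the pair $X,Y$. The same corollary gives $X\Rightarrow_{N\setminus S}Y$ for nonempty $S\notin\mathcal W$.

Let $Q^X$ be an $XY$-ballot that alternates between members of $X\setminus Y$ and $Y\setminus X$, beginning with the former. Under it $X$ dominates $Y$, and leads by at most one on any initial segment. Any other $W\in R$ agrees with $X$ or $Y$ on $C$, and lacks a member of $X\cap Y$ outside $C$. So, for initial segments with $X\cap Y\subseteq T\subseteq X\cup Y$,
$$|W\cap T|\le|X\cap T|-1\le|Y\cap T|.$$
Hence $Y$ dominates every member of $R\setminus\{X,Y\}$ under $Q^X$. Define $Q^Y$ symmetrically. Let $Q(S)$ be the profile in which $S$ casts $Q^X$ and the others cast $Q^Y$. Its outcome is $X$ if $S\in\mathcal W$, and $Y$ otherwise.

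Suppose $F(P)=Y$ and $K\succ_{P_i}L$ for all $i\in S$. Change $P$ to $Q(S)$ one ballot at a time. The outcome remains $Y$ throughout. For a voter outside $S$, this is because $Y$ is the favourite of $Q^Y$. A voter in $S$ cannot have the option $X$, or she could have manipulated, so under $Q^X$ her other options are all dominated by $Y$. It follows that $S\notin\mathcal W$.

Since the pair $X,Y$ was arbitrary, this proves the first line of (2). The second line follows by exchanging $X$ and $Y$. Finally, taking $P=Q(S')$ with $S\subseteq S'\notin\mathcal W$ shows that $\mathcal W$ is closed under supersets. ∎

**Corollary 6.3.** *If a weakly strategy-proof rule has an irreducible range with at least three committees, then one fixed voter always obtains a committee that is undominated in the range.*

For $k=1$, Theorem 6.2 gives the Gibbard–Satterthwaite theorem. For $k=2$, Corollary 6.3 strengthens the main result of Ianovski and Wilson. They show that under their hypotheses the range, viewed as a graph, has an odd cycle and no isolated vertex, and that every ballot has a favourite. Such a range is irreducible, and the favourite is its only undominated member.

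Theorem 6.2 leaves the outcome open only where ballots fail to compare traces. When that cannot happen, it becomes a characterisation. Call a rule *componentwise* if, on each component of its range, it does one of two things:

- it elects the best trace of a fixed voter; or
- it chooses between two traces $K$ and $L$, electing $K$ exactly when the voters who prefer $K$ form a winning coalition.

**Corollary 6.4.** *Let $\mathcal U$ be a set of additive utility functions on subsets of $A$, none of which ties distinct sets of equal size. Suppose every ballot is the ranking induced by at least one member of $\mathcal U$. A map $f$ from $\mathcal U^n$ to committees is strategy-proof if and only if it is componentwise.*

*Proof.* Under a componentwise rule sincerity is optimal on each component, and utilities add.

Conversely, let $f$ be strategy-proof. Choose one member of $\mathcal U$ to represent each ballot. The restriction of $f$ to these representatives is a weakly strategy-proof rule $F$. The proof of Fact 6.1 applies to $f$, so $F$ and $f$ have the same range.

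Let $f(u)=Z$, and let $C$ have at least three traces. Let $i$ be its owner, as found in the proof of Theorem 6.2(1). Replace the other reports by the representative of a $Z$-ballot. The outcome remains $Z$, and $i$ can change its trace on $C$ at will. So $Z\cap C$ is her best trace.

For a component with two traces, the replacement argument in the proof of Theorem 6.2(2) applies unchanged, with $u_i(K)>u_i(L)$ in place of $K\succ_{P_i}L$. ∎

Giving utility $2^{-r}$ to the alternative in position $r$ yields the lexicographic order on committees. So Corollary 6.4 determines all lexicographically strategy-proof rules. It also shows that for every nonempty family $R$, every assignment of dictators and winning coalitions in Theorem 6.2 is realised by a weakly strategy-proof rule with range $R$.

**Corollary 6.5.** *Suppose the range of $F$ is the set of bases of a matroid. Then $F$ is weakly strategy-proof if and only if it is componentwise, with traces compared by dominance.*

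*Proof.* By a theorem of Gale (1968), for every linear order on the ground set of a matroid, one basis dominates all the others. So every ballot has a dominating trace on every component, and Theorem 6.2 determines the outcome. The converse is immediate. ∎

**Corollary 6.6.** *Let $n\ge2$. A nonempty family of committees is the range of an anonymous, weakly strategy-proof rule if and only if each of its components has at most two traces.*

*Proof.* Under anonymity, if one voter is a dictator on $C$ then all are. This is impossible, since two voters may rank different traces first. Conversely, decide each two-trace component by majority, comparing traces lexicographically and breaking tied votes in a fixed way. ∎

## 7. Summary

For any number of seats and any range, weak strategy-proofness has the following consequences.

- A component with at least three possible outcomes has a dictator.
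- A component with two possible outcomes is governed by winning coalitions.
- Every such distribution of power is attained by some rule.

### 7.1. Discussion

#### 7.1.1. The strength of the dictator

In Theorem 6.2 the dictator need not obtain her first choice. Let $R=\{ab,cd,ef\}$, and let voter 2 choose lexicographically among the committees that are undominated for voter 1. This rule is weakly strategy-proof. If voter 1 ranks $a,c,d,b,e,f$, then $cd$ may be elected. Corollaries 6.4 and 6.5 describe two settings in which this freedom disappears.

#### 7.1.2. Committees of variable size

Suppose committees may have any size up to $k$. Introduce vacancies $v_1,\dots,v_k$, and fill a committee of size $r$ with $v_{r+1},\dots,v_k$. If voters rank the vacancies along with the candidates, then the position of $v_r$ says how good a candidate must be to justify an $r$-th seat. Theorem 6.2 applies to every family of committees in this model. It does not cover variable-size elections in which voters rank only the candidates.

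#### 7.1.3. Other models of manipulation

For $k\ge3$, optimists and pessimists may ignore the replacement of a middle-ranked member by a better one, and our theorem makes no claim about that model. It applies to every model in which such a replacement counts as an improvement. Since it needs no other comparisons, it is unaffected by how strongly voters feel about the candidates, or by how they trade one seat against another.
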